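\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lcg}{\operatorname{lcg}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\newcommand{\prop}[2]{\smallskip\noindent{\it Property~#1.#2.}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step~#1.}}

\begin{document}

\title{Log centers below the log canonical gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Unions of log canonical centers have Du~Bois singularities \cite{KK10}. Koll\'ar and Kov\'acs \cite[Thm.1]{KK22} extended this to the closed subsets $V$ of an $n$-dimensional log canonical pair $(X,\Delta)$ that satisfy $\mld(V,X,\Delta)<\lcg(n)$; the notation is recalled in Definition~\ref{gap}. They also proposed a stronger statement: after a change of the boundary, such a $V$ should become a union of log canonical centers. For klt pairs this is a theorem of Kim and Koll\'ar \cite[Thm.6.3]{KiK23}.

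We prove it for all log canonical pairs. A single boundary works for every $V$, and even for every divisor of small log discrepancy.

\begin{thm}\label{global}
Let $(X,\Delta)$ be a quasi-projective, log canonical pair of dimension $n$.
\begin{enumerate}
\item There is a log canonical pair $(X,\Theta)$ such that every divisor $E$ over $X$ with $A(E,X,\Delta)<\lcg(n)$ is an lc place of $(X,\Theta)$.
\item A closed subset $V\subsetneq X$ with $\mld(V,X,\Delta)<\lcg(n)$ is the non-klt locus of some log canonical pair on $X$ iff $X\setminus V$ is of klt type.
\end{enumerate}
\end{thm}

Part (1) answers \cite[Question~19]{KK22} affirmatively. Part (2) proves \cite[Conjecture~18]{KK22}, where $(X,\Delta)$ is assumed to be klt outside $V$.

Our second result removes the dimension from the bound. Its place is taken by an integer $e(x)\leq n$, which is the coregularity of $(X,\Delta)$ at $x$, increased by 1 if $\{x\}$ is an lc center; see Definition~\ref{crep}.

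\begin{thm}\label{local}
Let $(X,\Delta)$ be a log canonical pair and $x\in X$ a point.
\begin{enumerate}
\item Every closed subset $V\subsetneq X$ with $\mld(V,X,\Delta)<\lcg\bigl(e(x)\bigr)$ is Du~Bois at $x$.
\item There is a neighborhood $U$ of $x$ and a log canonical pair $(U,\Theta)$ such that every divisor $E$ over $U$ with $A(E,X,\Delta)<\lcg\bigl(e(x)\bigr)$ is an lc place of $(U,\Theta)$.
\end{enumerate}
\end{thm}

For $e(x)=1,2,3$ the bounds are $\frac12,\frac16,\frac1{42}$, in every dimension. By contrast, $\lcg(n)$ tends to 0 at least doubly exponentially. The bounds in both theorems are optimal; see Example~\ref{sharp}.

Theorems~\ref{global} and \ref{local}.2 use the existence of good minimal models, which was established in the recent preprints \cite{OAI26, HJL26}. Theorem~\ref{local}.1 is independent of these, and so is the main step, the rounding statement of Theorem~\ref{round}.

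That coregularity can replace dimension in questions about thresholds was shown by Figueroa, Moraga and Peng \cite{FMP22}; see also \cite{FFMP22}. From \cite{FMP22} we take the idea of running an MMP until a given locus meets the reduced boundary. Their theorem bounds the coregularity of the pair at the threshold. Here only the coregularity of the original pair is known, and the threshold might be computed far from its non-klt locus.

\medskip

We work over $\mathbb C$, boundaries have rational coefficients, and points are closed. The terminology is that of \cite{KM98, Kol13}.

\begin{defn}[Log discrepancies and the gap]\label{gap}
For a divisor $E$ over $X$ put $A(E,X,\Delta):=1+a(E,X,\Delta)$. If this is 0, then $E$ is an {\it lc place}. For a closed subset $V\subsetneq X$, the inequality $\mld(V,X,\Delta)<\gamma$ means that each irreducible component of $V$ is the center of some $E$ with $A(E,X,\Delta)<\gamma$. A variety is {\it of klt type} if it is covered by open sets that carry klt pairs.

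Consider the lc thresholds of effective $\mathbb Z$-divisors on $\Q$-factorial, lc varieties of dimension $n$. By \cite{HMX14}, there is a largest one that is less than 1. It is written as $1-\lcg(n)$. Products with $\mathbb A^1$ show that $\lcg(n+1)\leq\lcg(n)$. The first values are $\lcg(1)=\frac12$, $\lcg(2)=\frac16$ and $\lcg(3)=\frac1{42}$; see \cite[Def.3]{KK22}.
\end{defn}

\begin{defn}[Coregularity]\label{crep}
A {\it crepant log structure} $g:(Y,\Delta)\to X$ consists of an lc pair and a projective surjection with connected fibers onto a normal, quasi-projective variety, such that $K_Y+\Delta\sim_{g,\Q}0$. A quasi-projective lc pair is the case $g=\mathrm{id}$. The {\it lc centers} of $g$ are $X$ and the images of the lc centers of $(Y,\Delta)$. We define $\mld(V,Y,\Delta)<\gamma$ for $V\subsetneq X$ as before, using the images in $X$ of divisors over $Y$. A {\it crepant model} is a crepant log structure that is birational to $g$ over $X$ and has the same discrepancies.

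Choose a dlt crepant model. Its {\it strata} are its lc centers, including the total space. The {\it coregularity} $c(x)$ is the smallest dimension of a stratum that meets the fiber over $x$. This does not depend on the model, since $\dim Y-c(x)$ is the largest rational rank of a quasi-monomial valuation of log discrepancy 0 whose center on $X$ contains $x$. Set
\[
e(x):=\begin{cases} c(x)+1 &\text{if $\{x\}$ is an lc center,}\\ c(x)&\text{otherwise.}\end{cases}
\]
Then $e(x)\geq1$, and $e(x)\leq\dim Y$ if $\dim X>0$.
\end{defn}

\begin{exmp}\label{sharp}
For all $k\geq1$ and $n\geq\max\{k,2\}$ there is an $n$-dimensional lc pair, a point $x$ with $e(x)\leq k$, and a divisor $V$ of minimal log discrepancy $\lcg(k)$ that is not Du~Bois at $x$. In particular, $V$ is not a union of lc centers of any lc pair near $x$.

For $n=k\geq2$ this is \cite[Rem.3.3]{KK22}. For $k=1$ and $n=2$, take three lines $L_i$ through the origin, the pair $(\mathbb A^2,L_1+\frac12L_2+\frac12L_3)$, and $V=L_1\cup L_2\cup L_3$. The blow-up of the origin has a 0-dimensional stratum, and $V$ is not seminormal. To increase $n$, take the product with an affine space whose boundary is the sum of the coordinate hyperplanes. The value of $e$ at $(x,0)$ is then $e(x)$.
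\end{exmp}

\subsection*{Results that we use}{\ }

\begin{say}[Minimal models]\label{mmp}
Let $g:(Y,\Delta)\to X$ be a crepant log structure. Every MMP is run over $X$, with scaling of an ample divisor. Its steps produce crepant models of $(Y,\Delta)$.

\prop{\ref{mmp}}{1} \cite[1.38]{Kol13} Given finitely many divisors over $Y$ of log discrepancy $<1$, there is a $\Q$-factorial, dlt crepant model $Y'\to Y$ on which they all appear, and whose other exceptional divisors are lc places.

\prop{\ref{mmp}}{2} \cite[1.3.3]{BCHM10}, \cite[4.1]{Bir12} Let $(Y,\Gamma)$ be $\Q$-factorial and dlt. If $K_Y+\Gamma$ is not pseudo-effective over $X$, then its MMP ends with a Mori fiber space.

\prop{\ref{mmp}}{3} \cite[1.1]{Bir12}, \cite[1.6]{HX13} Let $D$ be a reduced divisor such that $(Y,\Delta-\epsilon D)$ is a $\Q$-factorial, dlt pair for some $\epsilon>0$. The MMP for this pair, which is the $(-D)$-MMP, terminates. If $g(D)=X$, it ends with a Mori fiber space on which $D$ is relatively ample. Otherwise it ends with a model on which $-D$ is semiample over $X$.

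In the latter case the set $g(D)$ does not change during the MMP, because the sheaves $g_*\OO_Y(-mD)$ do not. Since the fibers are connected, on the final model $D$ is the whole preimage of $g(D)$.

\prop{\ref{mmp}}{4} \cite{OAI26, HJL26} If $(Y,\Gamma)$ is lc and $K_Y+\Gamma$ is pseudo-effective over $X$, then $(Y,\Gamma)$ has a good minimal model over $X$. (This relative form is stated in \cite{HJL26}.) So, by \cite[4.1]{Bir12}, for a $\Q$-factorial, dlt pair the MMP ends with a model on which $K+\Gamma$ is semiample over $X$.
\end{say}

\begin{say}[Du~Bois singularities]\label{db}
Closed subsets carry their reduced structure. Being Du~Bois is an open condition, and it implies seminormality. See \cite[Chap.6]{Kol13} for the definition.

\prop{\ref{db}}{1} \cite{KK10}, \cite[6.31]{Kol13}, \cite{Amb03, Fuj17} Every union of lc centers of a crepant log structure is Du~Bois. If $Z_j$ is the union of the lc centers of dimension $\leq j$, then $Z_j\setminus Z_{j-1}$ is normal.

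\prop{\ref{db}}{2} \cite[3.3]{Kov12}, \cite[6.27]{Kol13} Let $f:S\to W$ be a proper morphism of reduced schemes, $W'\subset W$ a closed subset and $F$ its preimage. Assume that $\OO_W(-W')\to Rf_*\OO_S(-F)$ has a left inverse. If $S$, $F$ and $W$ are Du~Bois, then so is $W'$.

\prop{\ref{db}}{3} \cite[3.1]{Kol86}, \cite[10.41]{Kol13} Let $h:S\to Z$ be projective, $(S,\Gamma)$ klt, and $L$ a $\Q$-Cartier $\mathbb Z$-divisor such that $L-K_S-\Gamma$ is $h$-semiample. Then $h_*\OO_S(L)\to Rh_*\OO_S(L)$ has a left inverse.
\end{say}

\subsection*{Rounding in the klt case}{\ }

\begin{notation}\label{sharp.not}
Fix $k\geq 1$ and set $\gamma:=\lcg(k)\leq\frac12$. The {\it standard} numbers are 1 and the $1-\frac1m$ for integers $m\geq1$. For $b\in[0,1]$ let $b^\sharp:=1$ if $b>1-\gamma$. Otherwise let $b^\sharp$ be the largest standard number that is $\leq b$. For a boundary $B=\sum b_jB_j$ put $B^\sharp:=\sum b_j^\sharp B_j$.

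If $m,n_j$ are positive integers and $\sum n_jb_j\leq1$, then
\begin{equation}\label{num}
1-\tfrac1m+\tfrac1m\textstyle\sum n_jb_j^\sharp\ \leq\ \bigl(1-\tfrac1m+\tfrac1m\sum n_jb_j\bigr)^\sharp.
\end{equation}
Indeed, if some $b_j>1-\gamma$, then $n_j=1$ and the other $b_i$ are less than $\frac12$, so both sides equal 1. If not, then $b_j^\sharp\leq b_j$ for every $j$. A sum of standard numbers that is $\leq1$ is standard. So the left side is standard, and it is at most the number being rounded on the right.
\end{notation}

\begin{lem}\label{klt1}
Let $Y$ be normal of dimension $\leq k$, and let $D,G_1,\dots,G_r$ be reduced divisors without common components. Assume that $K_Y$, $D$ and the $G_i$ are $\Q$-Cartier, and set $G:=\sum(1-\frac1{m_i})G_i$ for some positive integers $m_i$. If $(Y,dD+G)$ is klt for some $d>1-\gamma$, then $(Y,D+G)$ is lc.
\end{lem}

\begin{proof}
The question is local. Cyclic covers that are \'etale in codimension 1 make the $G_i$ Cartier \cite[2.49--53]{KM98}. Then we adjoin an $m_i$th root of an equation of each $G_i$ and normalize. We get a finite cover $\pi:Y'\to Y$ such that $D':=\pi^*D$ is reduced and $K_{Y'}+tD'=\pi^*(K_Y+tD+G)$ for every $t$. By \cite[5.20]{KM98}, $(Y',dD')$ is klt. The definition of $\lcg$, applied on a small $\Q$-factorialization, shows that $(Y',D')$ is lc. Hence so is $(Y,D+G)$.
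\end{proof}

\begin{lem}\label{klt2}
Let $(Y,B)$ be $\Q$-factorial and klt, and $h:Y\to T$ a Mori fiber space with $K_Y+B\sim_{h,\Q}0$. If $\dim Y-\dim T\leq k-1$, then $K_Y+B^\sharp$ is not $h$-ample.
\end{lem}

\begin{proof}
Assume that it is. Write $B^\sharp=D+G$, where $D$ is the sum of the components of $B$ with coefficient $>1-\gamma$. Choose $d>1-\gamma$ below all these coefficients. Effective divisors on $Y$ are $h$-nef, and $K_Y+B^\sharp\sim_{h,\Q}B^\sharp-B\leq D$. So $D$ is $h$-ample, and therefore so is
\[
B-dD-G\sim_{h,\Q}-(K_Y+dD+G).
\]

Let $F$ be a general fiber and $H$ an ample Cartier divisor on $Y$. Every divisor on $Y$ restricts to a rational multiple of $H|_F$, up to $\Q$-linear equivalence. Thus, on the normal affine cone over $(F,H|_F)$, the canonical class and the cones over these restrictions are $\Q$-Cartier \cite[3.14]{Kol13}. By \cite[3.1]{Kol13}, the cone over $(F,(dD+G)|_F)$ is klt, while the cone over $(F,(D+G)|_F)$ is not lc. The cone has dimension $\leq k$, so this contradicts Lemma~\ref{klt1}.
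\end{proof}

\subsection*{Rounding on crepant log structures}{\ }

\noindent
We pass from the klt case to the general one by adjunction. This lowers the dimension, but keeps $e(x)$ fixed.

\begin{lem}\label{adj}
Let $g:(Y,B)\to X$ be a crepant log structure and $S$ the normalization of a component of $\rdown B$. Set $B_S:=\diff_S(B-S)$, and let $S\to X_S\to X$ be the Stein factorization.
\begin{enumerate}
\item $(S,B_S)\to X_S$ is a crepant log structure, and $e(x')=e(x)$ for every $x'\in X_S$ over $x\in X$.
\item If a prime divisor $P\subset S$ maps into another component $B_j$ of $B$, then its coefficient in $B_S$ is at least that of $B_j$ in $B$.
\item If $Y$ is $\Q$-factorial, then $0\leq\diff_S(B^\sharp-S)\leq B_S^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjunction gives the first claim of (1). For the second, we may assume that $(Y,B)$ is dlt. The strata of $(S,B_S)$ are then the strata of $(Y,B)$ that lie in $S$ \cite[4.19]{Kol13}. After passing to an \'etale neighborhood of $x$ and to a connected component of $S$, we may assume that $x'$ is the only point over $x$.

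By \cite[4.40]{Kol13}, the strata that are minimal among those meeting $g^{-1}(x)$ are $\mathbb P^1$-linked. So they have the same dimension and the same image in $X$. This image is $\{x\}$ exactly when $\{x\}$ is an lc center. Since $S$ contains one of these strata, $e(x')=e(x)$.

Write $B=S+\sum b_jB_j$. We use the formula for the different \cite[3.45]{Kol13}. Either $P$ has coefficient 1 in $\diff_S(0)$ and maps into no $B_j$, or its coefficient in $B_S$ is $1-\frac1m+\frac1m\sum n_jb_j$. Here the sum is over the $B_j$ that contain the image of $P$, and $m,n_j$ are positive integers that do not depend on the $b_j$. This gives (2), and (3) follows from (\ref{num}).
\end{proof}

The next lemma is a form of the Koll\'ar--Shokurov connectedness principle; see \cite{FS23} for much more general versions.

\begin{lem}\label{conn}
Let $h:Y\to T$ be projective with $h_*\OO_Y=\OO_T$. Let $(Y,\Gamma)$ be a pair with $\Gamma\geq0$, whose non-klt locus is a disjoint union of closed sets $S$ and $W$. Assume that either $-(K_Y+\Gamma)$ is $h$-ample, or $K_Y+\Gamma\sim_{h,\Q}0$ and $h(W)\neq T$. Then $h(S)\cap h(W)=\emptyset$.
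\end{lem}

\begin{proof}
Let $\mathcal J$ be the multiplier ideal of $(Y,\Gamma)$. We have an exact sequence
\[
\OO_T\to h_*(\OO_Y/\mathcal J)\to R^1h_*\mathcal J.
\]
Let $s$ be the section of the middle sheaf that is 0 along $S$ and 1 along $W$. In the first case $R^1h_*\mathcal J=0$ by Nadel vanishing. In the second case $s$ is torsion, while $R^1h_*\mathcal J$ is torsion free by \cite[10.15]{Kol95}, applied on a log resolution. So $s$ lifts locally to a function on $T$. This function is 0 on $h(S)$ and 1 on $h(W)$.
\end{proof}

\begin{thm}\label{round}
Let $g:(Y,B)\to X$ be a crepant log structure and $x\in X$ a point with $e(x)\leq k$. Let $C$ be a $\Q$-divisor such that $0\leq C\leq B^\sharp$ and $K_Y+C$ is $\Q$-Cartier. Then
\begin{enumerate}
\item $(Y,C)$ is lc in a neighborhood of $g^{-1}(x)$, and
\item $-(K_Y+C)$ is pseudo-effective over $X$.
\end{enumerate}
\end{thm}

\begin{proof}
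We prove the two claims together by induction on $\dim Y$. They are trivial in dimension 0. We may shrink $X$ around $x$ at any time, since (2) concerns only the general fiber.

\step{1} {\it What the induction gives.}
Let $(Y',B')$ be any $\Q$-factorial crepant model, and $E$ a component of $\rdown{B'}$ that meets the fiber over $x$. By Lemma~\ref{adj}, the theorem applies to the normalization of $E$, with the different of $B'^\sharp-E$ in the role of $C$. Together with inversion of adjunction \cite{Kaw07}, it gives the following.
\begin{enumerate}
\item[(a)] After shrinking $X$, the pair $(Y',B'^\sharp)$ is lc near $E$.
\item[(b)] $E$ is not covered by curves that map to points of $X$ and on which $K_{Y'}+B'^\sharp$ is positive.
\end{enumerate}

\step{2} {\it Reduction to the dlt case.}
Let $\pi:(Y',B')\to(Y,B)$ be a $\Q$-factorial, dlt modification. Shrink $X$ so that every component of $\rdown{B'}$ meets the fiber over $x$. Define $C'$ by $K_{Y'}+C'=\pi^*(K_Y+C)$, and write $C'-B'^\sharp=P-N$, where $P,N\geq0$ have no common components. Then $P$ is $\pi$-exceptional, so it is supported on $\rdown{B'}$.

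If $P\neq0$, then one of its components is covered by $\pi$-contracted curves $\Sigma$ with $P\cdot\Sigma<0$ \cite[3.6.2]{BCHM10}. For a general such curve,
\[
(K_{Y'}+B'^\sharp)\cdot\Sigma=(N-P)\cdot\Sigma>0,
\]
which contradicts (b). So $C'\leq B'^\sharp$, and each of (1) and (2) for $(Y',B'^\sharp)$ implies the same claim for $(Y,C)$.

From now on, $(Y,B)$ is $\Q$-factorial and dlt, $C=B^\sharp$, and every component of $S:=\rdown B$ meets $g^{-1}(x)$.

\step{3} {\it Proof of (2).}
The divisor $B-B^\sharp$ is supported on the fractional part of $B$. So $(Y,B+\epsilon(B-B^\sharp))$ is a dlt pair for small $\epsilon>0$, and
\begin{equation}\label{anti}
K_Y+B+\epsilon(B-B^\sharp)\sim_{g,\Q}-\epsilon(K_Y+B^\sharp).
\end{equation}
Assume that (2) fails. By (\ref{mmp}.2), the MMP for this pair ends with a Mori fiber space $h:Y_1\to T$ such that $K_{Y_1}+B_1^\sharp$ is $h$-ample.

If $S=0$, then $(Y_1,B_1)$ is klt and $c(x)=\dim Y$. Either $\dim T\geq 1$, or $X=\{x\}$ and $e(x)=\dim Y+1$. In both cases $\dim Y-\dim T\leq k-1$, contradicting Lemma~\ref{klt2}.

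Otherwise let $E$ be a component of $S$. By (b), it is not contracted during the MMP, and its transform on $Y_1$ is generically finite over its image in $T$. So the general fiber $F$ of $h$ is $\mathbb P^1$, and $B_1|_F$ has a point of coefficient 1. The other coefficients of $B_1|_F$ add up to 1. By (\ref{num}) with $m=1$, we get $\deg B_1^\sharp|_F\leq2$, again a contradiction.

By Step 2, claim (2) now holds for every crepant log structure of this dimension.

\step{4} {\it Proof of (1).}
If $S=0$, then $\dim Y\leq k$, and Lemma~\ref{klt1} applies. So let $S\neq0$, and assume that (1) fails. Let $D$ be the sum of the components of $B$ whose coefficient lies in the open interval $(1-\gamma,1)$. There is a divisor $E$ over $Y$ whose center on $X$ contains $x$, and a rational number $0<\delta<1$, such that
\[
A(E,Y,\Gamma)<0,\quad\text{where } \Gamma:=B^\sharp-\delta D.
\]

Run the $(-S)$-MMP $Y=Y_0\dashrightarrow\cdots\dashrightarrow Y_r$ of (\ref{mmp}.3). Subscripts denote birational transforms. Each $(Y_i,B_i-\epsilon S_i)$ is klt, so $S_i$ is the non-klt locus of $(Y_i,B_i)$. In particular, $S_i$ meets the fiber over $x$. By (a), we can shrink $X$ so that $(Y_i,B_i^\sharp)$ is lc near $S_i$ for every $i$. Shrinking preserves the relative ampleness or triviality of our divisors for each of the contractions.

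Note that
\[
\Gamma_i=(1-\delta)B_i^\sharp+\delta(B_i^\sharp-D_i)\quad\text{and}\quad S_i\leq B_i^\sharp-D_i\leq B_i.
\]
Hence, near $S_i$, the pair $(Y_i,\Gamma_i)$ is lc and each of its lc places is an lc place of $(Y_i,B_i)$. Also, $\Gamma_i\leq B_i$ away from $D_i$. So the non-klt locus of $(Y_i,\Gamma_i)$ is a disjoint union of $S_i$ and a closed set $W_i\subset D_i$. If $A(E,Y_i,\Gamma_i)<0$, then the center of $E$ on $Y_i$ lies in $W_i$.

We claim that $A(E,Y_i,\Gamma_i)<0$ for every $i$. Assume this for some $i<r$, and let $\phi$ be the extremal contraction of $Y_i$. If $K_{Y_i}+\Gamma_i$ is $\phi$-nef, then $A(E,Y_{i+1},\Gamma_{i+1})\leq A(E,Y_i,\Gamma_i)$ by the negativity lemma. Otherwise $-(K_{Y_i}+\Gamma_i)$ is $\phi$-ample. Every positive dimensional fiber of $\phi$ meets $S_i$, so it misses $W_i$ by Lemma~\ref{conn}. Thus the step is an isomorphism near the center of $E$, and the log discrepancy does not change. This proves the claim. Therefore $W_r$ meets the fiber over $x$.

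If $-S_r$ is semiample over $X$, then $S_r$ contains that fiber. This is impossible, since $S_r\cap W_r=\emptyset$.

So we have a Mori fiber space $h:Y_r\to T$ with $h(S_r)=T$. Consider
\[
-(K_{Y_r}+\Gamma_r)=-(K_{Y_r}+B_r^\sharp)+\delta D_r.
\]
The first summand is $h$-nef by (2), and the second one is $h$-nef since it is effective. Either the sum is $h$-ample, or both summands are $\Q$-linearly trivial over $T$. In the latter case $h(W_r)\subset h(D_r)\neq T$. In both cases Lemma~\ref{conn} gives $W_r=\emptyset$, a contradiction.
\end{proof}

\subsection*{Du~Bois property}{\ }

\noindent
Theorem~\ref{local}.1 is the case $g=\mathrm{id}$ of the following, which strengthens \cite[Thm.12]{KK22}.

\begin{thm}\label{dbthm}
Let $g:(Y,\Delta)\to X$ be a crepant log structure and $x\in X$ a point with $e(x)\leq k$. Every closed subset $V\subsetneq X$ with $\mld(V,Y,\Delta)<\lcg(k)$ is Du~Bois at $x$.
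\end{thm}

The splitting below follows the method of \cite[14--15]{KK22} and \cite{Kol14}. Theorem~\ref{round} takes the place of the definition of the gap.

\begin{lem}\label{split}
Let $g$ and $x$ be as in Theorem~\ref{dbthm}, and $W\subsetneq X$ a closed subset with $\mld(W,Y,\Delta)<\gamma$. Let $Z\not\subset W$ be an lc center through $x$, such that all lc centers properly contained in $Z$ lie in $W$. Let $\bar Z$ be its normalization and $\bar W\subset\bar Z$ the preimage of $W$.

After shrinking $X$, there is a projective morphism $f:S\to\bar Z$ such that $S$ and $F:=f^{-1}(\bar W)$ are Du~Bois, and $\OO_{\bar Z}(-\bar W)\to Rf_*\OO_S(-F)$ has a left inverse.
\end{lem}

\begin{proof}
By (\ref{mmp}.1) and (\ref{mmp}.3), we can pass to a $\Q$-factorial crepant model with the following properties. The set $D:=g^{-1}(W)$ is a divisor, its components have coefficient $>1-\gamma$ in $\Delta$, and $(Y,\Delta-\epsilon D)$ is dlt for some $\epsilon>0$.

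Since $Z\not\subset W$, it is the image of a stratum of $(Y,\Delta-\epsilon D)$. Let $S$ be a minimal such stratum. A smaller stratum would map into $W$, so it would lie in $D$. That cannot happen, as $(Y,\Delta)$ is lc. Hence $S$ contains no other stratum.

Choose a chain of strata from $Y$ to $S$, each a divisor in the previous one. They are normal \cite[4.16]{Kol13}. Repeated adjunction for $(Y,\Delta)$ gives a crepant log structure $h:(S,\Delta_S)\to\tilde Z$, where $\tilde Z$ is finite over $\bar Z$, and $(S,\Delta_S-\epsilon D|_S)$ is klt. As $D$ is $\Q$-Cartier, it meets each stratum of the chain in a divisor. The divisor $F:=D\cap S$ is the preimage of $W$. By Lemma~\ref{adj}, its components have coefficient $>1-\gamma$ in $\Delta_S$, and $e\leq k$ at all points of $\tilde Z$ over $x$.

Replace $S$ by a small $\Q$-factorialization. Then $(S,\Delta_S-\eta F)$ is klt for small $\eta>0$. After running the $(-F)$-MMP over $\tilde Z$, we may also assume that $-F$ is $h$-semiample. By (\ref{mmp}.3), $F$ is still the preimage of $W$. Since
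\[
-F\sim_{h,\Q}K_S+(\Delta_S-\eta F)+(1-\eta)(-F),
\]
(\ref{db}.3) gives a left inverse of $\OO_{\tilde Z}(-\tilde W)=h_*\OO_S(-F)\to Rh_*\OO_S(-F)$. Here $\tilde W\subset\tilde Z$ is the preimage of $W$. The normalized trace of $\tilde Z\to\bar Z$ maps $\OO_{\tilde Z}(-\tilde W)$ to $\OO_{\bar Z}(-\bar W)$. Composing the two maps gives the required left inverse.

Finally, $F\leq\Delta_S^\sharp$. By Theorem~\ref{round}, $(S,F)$ is lc after shrinking $X$. So $S$ and $F$ are Du~Bois by (\ref{db}.1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dbthm}]
We may assume that every lc center contains $x$. With $Z_j$ as in (\ref{db}.1), set $W_j:=V\cup Z_j$. Then $W_{\dim X}=X$ is Du~Bois, and $W_{-1}=V$. So it is enough to show that if $0\leq j\leq\dim X$ and $W_j$ is Du~Bois, then $W_{j-1}$ is Du~Bois after shrinking $X$.

Let $\nu:\bar Z\to W_j$ be the disjoint union of the normalizations of the $j$-dimensional lc centers that do not lie in $W_{j-1}$. Let $\bar W:=\nu^{-1}(W_{j-1})$. By (\ref{db}.1), $\nu$ is an isomorphism over $W_j\setminus W_{j-1}$. A function on $\bar Z$ that vanishes on $\bar W$ can be extended by 0 on $W_{j-1}$. The result is regular on $W_j$, since $W_j$ is seminormal. Thus
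\[
\OO_{W_j}(-W_{j-1})=\nu_*\OO_{\bar Z}(-\bar W).
\]
Apply Lemma~\ref{split} to $W=W_{j-1}$ and each of these centers, and take the disjoint union of the resulting morphisms. We get $f:S\to W_j$ that satisfies the assumptions of (\ref{db}.2) with $W'=W_{j-1}$. Hence $W_{j-1}$ is Du~Bois.
\end{proof}

\subsection*{Proof of Theorems~\ref{global} and \ref{local}.2}{\ }

\noindent
Infinitely many divisors may have small log discrepancy, but it is enough to handle finitely many of them.

\begin{lem}\label{finite}
Let $(Y,\Delta)$ be lc, and $\mathcal E$ the finite set of prime divisors of log discrepancy $<\gamma$ on a log resolution $Y'$. Let $(Y,\Theta)$ be an lc pair for which all members of $\mathcal E$ are lc places. Then every divisor $E$ over $Y$ with $A(E,Y,\Delta)<\gamma$ is an lc place of $(Y,\Theta)$.
\end{lem}

\begin{proof}
Let $R=\sum R_i$ be the reduced divisor on $Y'$ formed by the exceptional divisors and the transforms of the components of $\Delta$. Then
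\[
A(E,Y,\Delta)=A(E,Y',R)+\textstyle\sum_i\ord_E(R_i)\,A(R_i,Y,\Delta).
\]
All terms are nonnegative, and $A(E,Y',R)$ and the $\ord_E(R_i)$ are integers. So $A(E,Y',R)=0$, and $R_i\in\mathcal E$ whenever $\ord_E(R_i)>0$. For $\Theta$ the same formula holds with $\leq$ in place of $=$, since the components of $\Theta$ outside $R$ only decrease the log discrepancy. Thus $A(E,Y,\Theta)\leq0$.
\end{proof}

Theorem~\ref{local}.2 is the case $g=\mathrm{id}$ of the next result. Building a boundary by an anticanonical MMP is a standard device in the theory of complements; see \cite{Bir19}.

\begin{thm}\label{compl}
Let $g:(Y,\Delta)\to X$ be a crepant log structure and $x\in X$ a point with $e(x)\leq k$. After shrinking $X$ around $x$, there is a crepant log structure $g:(Y,\Theta)\to X$ such that $\Theta\geq\Delta^\sharp$ and every divisor $E$ over $Y$ with $A(E,Y,\Delta)<\lcg(k)$ is an lc place of $(Y,\Theta)$.
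\end{thm}

\begin{proof}
Let $\mathcal E$ be as in Lemma~\ref{finite}. By (\ref{mmp}.1), there is a $\Q$-factorial, dlt crepant model $(Y_1,\Delta_1)\to(Y,\Delta)$ that contains the members of $\mathcal E$. They have coefficient 1 in $\Delta_1^\sharp$.

By Theorem~\ref{round}.2, $-(K_{Y_1}+\Delta_1^\sharp)$ is pseudo-effective over $X$. As in (\ref{anti}), a positive multiple of it is $\Q$-linearly equivalent over $X$ to the log canonical divisor of a dlt pair. By (\ref{mmp}.4), its MMP ends with a crepant model $(Y_2,\Delta_2)$ such that $-(K_{Y_2}+\Delta_2^\sharp)$ is semiample over $X$. On a common resolution with projections $p_i$ to $Y_i$ we have
\begin{equation}\label{neg}
p_1^*(K_{Y_1}+\Delta_1^\sharp)\leq p_2^*(K_{Y_2}+\Delta_2^\sharp).
\end{equation}

By Theorem~\ref{round}.1, we can shrink $X$ so that it is affine and $(Y_2,\Delta_2^\sharp)$ is lc. Choose a general effective $H\sim_\Q-(K_{Y_2}+\Delta_2^\sharp)$, and set $\Theta_2:=\Delta_2^\sharp+H$. Then $(Y_2,\Theta_2)$ is lc and $K_{Y_2}+\Theta_2\sim_\Q0$. Because of this equivalence, there is a $\Q$-divisor $\Theta_1$ on $Y_1$ with
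\[
p_1^*(K_{Y_1}+\Theta_1)=p_2^*(K_{Y_2}+\Theta_2).
\]
By (\ref{neg}), $\Theta_1\geq\Delta_1^\sharp$. Let $\Theta$ be the push-forward of $\Theta_1$ to $Y$. Then $\Theta\geq\Delta^\sharp$, $K_Y+\Theta\sim_\Q0$, and $(Y,\Theta)$ has the same discrepancies as $(Y_2,\Theta_2)$. So it is lc, and the members of $\mathcal E$ are lc places. Lemma~\ref{finite} completes the proof.
\end{proof}

It remains to patch the local boundaries. We use a general pluri-anticanonical section, as in \cite{dFH09}.

\begin{lem}\label{glue}
Let $X$ be normal and quasi-projective, and $\mathcal E$ a finite set of divisors over $X$. Let $(U_j,\Theta_j)$ be finitely many lc pairs on open sets that cover $X$. Assume that each $E\in\mathcal E$ whose center meets $U_j$ is an lc place of $(U_j,\Theta_j)$.

Then there is an lc pair $(X,\Theta)$ for which all members of $\mathcal E$ are lc places, and which is klt on $U_j$ whenever $(U_j,\Theta_j)$ is klt.
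\end{lem}

\begin{proof}
Refine the cover, replacing each $U_j$ by finitely many open subsets that cover it. We may then assume that $U_j=(\sigma_j\neq0)$ for sections $\sigma_j$ of an ample Cartier divisor $H$, and that $m\Theta_j$ is the divisor of a section $s_j\in H^0\bigl(U_j,\OO_X(-mK_X)\bigr)$ for a common $m\geq2$. For $a\gg0$ the $t_j:=\sigma_j^as_j$ extend to sections of $\OO_X(-mK_X+aH)$. Let $t$ be a general linear combination of them, and set $\Theta:=\frac1m\dv_X(t)$. Then $m(K_X+\Theta)\sim aH$ is Cartier.

On a resolution $\mu:X'\to X$, view $t$ and the $t_j$ as rational sections of $\OO_{X'}(-mK_{X'}+a\mu^*H)$. The crepant pull-back of $\Theta$ is $\frac1m\dv_{X'}(t)$. Choose $X'$ to contain the members of $\mathcal E$, and so that
\[
\dv_{X'}(t)=N+M,\qquad N:=\min_j\dv_{X'}(t_j),
\]
where $N$ has simple normal crossing support and $M$ is a general member of a free linear system.

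Over $U_j$, the divisor $\frac1mN$ is at most the crepant pull-back of $\Theta_j$. So its coefficients there are $\leq1$, and they are $<1$ if $(U_j,\Theta_j)$ is klt. By Bertini's theorem, $(X,\Theta)$ is lc, and it is klt on such $U_j$.

Each $E\in\mathcal E$ has coefficient $\geq m$ in every $\dv_{X'}(t_j)$. This holds by assumption if its center meets $U_j$. Otherwise $\sigma_j$ vanishes on the center, and it holds because $a\gg0$. So $E$ is an lc place of $(X,\Theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
We have $e(x)\leq n$ for every $x$, so we take $k=n$. Theorem~\ref{compl} gives a finite cover of $X$ by lc pairs $(U_j,\Theta_j)$ for which all divisors over $U_j$ with $A(E,X,\Delta)<\lcg(n)$ are lc places. Applying Lemma~\ref{glue} to the set $\mathcal E$ of Lemma~\ref{finite} proves (1).

In (2), the condition is clearly necessary. Assume that it holds. For each component of $V$ choose a divisor with that center and log discrepancy $<\lcg(n)$, and let $\mathcal E$ be the set of these. Add to the $(U_j,\Theta_j)$ finitely many klt pairs on open sets whose union is $X\setminus V$. Lemma~\ref{glue} now gives an lc pair that is klt outside $V$, and has every component of $V$ as an lc center.
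\end{proof}

\subsection*{Consequences and comments}{\ }

\noindent
An irreducible component of an intersection of two log centers can have larger minimal log discrepancy than either of them. So \cite[Thm.1]{KK22} does not apply to it directly. For lc centers there is no such difficulty \cite[4.20, 7.8]{Kol13}, and Theorem~\ref{global}.1 gives the following.

\begin{cor}
Let $(X,\Delta)$ be an lc pair of dimension $n$. Start with the subvarieties of minimal log discrepancy $<\lcg(n)$, and repeatedly take unions, scheme-theoretic intersections and irreducible components. Every subscheme obtained this way is reduced and Du~Bois.\qed
\end{cor}

The bound can also be imposed on each component separately. Recall that a {\it source} of an lc center $Z$ is a minimal stratum of a dlt model that maps onto $Z$ \cite[4.45]{Kol13}.

\begin{cor}\label{source}
Let $(X,\Delta)$ be a quasi-projective lc pair, and $V\subsetneq X$ a closed subset with irreducible components $V_i$. Let $Z_i$ be the minimal lc center containing $V_i$, and $s_i$ the dimension of its source. Assume that $\mld(V_i,X,\Delta)<\lcg(s_i)$ whenever $V_i\neq Z_i$. Then $V$ is Du~Bois, and it is a union of lc centers of an lc pair $(X,\Theta)$.
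\end{cor}

\begin{proof}
Let $x\in V_i\neq Z_i$. The source of $Z_i$ meets the fiber over $x$, so $c(x)\leq s_i$. If $\{x\}$ is an lc center, then the minimal strata over $x$ map to $x$, as in the proof of Lemma~\ref{adj}. The source does not, so $c(x)<s_i$. In both cases $e(x)\leq s_i$. Thus all components of $V$ through $x$ have minimal log discrepancy $<\lcg(e(x))$. Now use Theorem~\ref{local} and Lemma~\ref{glue}.
\end{proof}

This is a variant of \cite[Question~17]{KK22}. That question has $\dim Z_i$ in place of $s_i$ and asks only for the Du~Bois property; we do not address that form here.

When $X$ is a point, Theorem~\ref{compl} is a statement about projective log Calabi--Yau pairs of coregularity $c$. The boundary can be changed so that every divisor of log discrepancy $<\lcg(c+1)$ becomes an lc place, while the pair stays log Calabi--Yau.

Property~\ref{mmp}.4 is used only once, in the proof of Theorem~\ref{compl}. If $g=\mathrm{id}$ and $X$ is of klt type, for instance smooth, then $Y_1$ is of Fano type over $X$ near $x$, and \cite{BCHM10} is enough. We do not know how to avoid (\ref{mmp}.4) for general log canonical $X$. The complex analytic versions of our results are not treated here.

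\end{document}
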